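\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\title[Rigidity and extremality in genus zero]
{Conformal rigidity and Steklov extremality\\
of free boundary minimal surfaces of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 58J50, 35P15, 30E25}
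\keywords{Free boundary minimal surfaces, Steklov eigenvalues, conformal
rigidity, Montiel--Ros theorem, Weinstock inequality, dissymmetrization}

\begin{document}

\begin{abstract}
We prove that an embedded free boundary minimal surface of genus zero in the
unit three-ball is determined by its conformal type and the ratios of the
lengths of its boundary curves. If it is not a disk, its boundary metric is
the unique maximizer of the first Steklov eigenvalue among conformal metrics
with the same boundary lengths. This is a free boundary form of the
Montiel--Ros theorem. It holds for any number of boundary components and
assumes no symmetry. In particular, every conformal automorphism that respects
the boundary lengths is induced by an isometry of the ball. The proof uses a
Riemann--Hilbert problem in place of Hersch's balancing argument, followed by
a sharp inequality for closed spherical curves of length less than $2\pi$.
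We also solve, for every $b\ge3$, the Steklov maximization problem on the
sphere with $b$ holes among metrics invariant under a reflection that
preserves each boundary component: the unique maximizer is the prismatic free
boundary $b$-noid.
\end{abstract}

\maketitle

\section{Introduction}

Minimal immersions by first eigenfunctions are rigid objects in conformal
geometry. If a closed surface is minimally immersed in a round sphere by its
first Laplace eigenfunctions, then its metric maximizes the normalized first
eigenvalue in its conformal class. Up to isometry it is the only metric in
that class with such an immersion. These are theorems of Li and Yau
\cite{LiYau} and of Montiel and Ros \cite{MontielRos}; see also
\cite{ElSoufiIlias}. Their proofs balance the coordinate functions by a
M\"obius transformation, following Hersch, and use that this does not increase
the area.

The corresponding question for surfaces with boundary concerns free boundary
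minimal surfaces in the unit ball $\BB^n$, whose coordinates are Steklov
eigenfunctions with eigenvalue one. Is such a surface determined by conformal
data, and does it maximize the first nonzero Steklov eigenvalue $\sigma_1$
among conformal metrics? The closed proof does not carry over. Fraser and
Schoen \cite{FS11} showed that M\"obius transformations of the ball do not
increase the boundary length, but the balancing argument needs a bound on the
area; see \cite[Section~3]{FS13}. The question is answered for disks by the
theorems of Weinstock \cite{Weinstock} and Nitsche \cite{Nitsche}, and for
annuli with $\sigma_1=1$ by Fraser and Schoen \cite{FS16}. In both cases the
surface is unique and explicit. Domingos, Santos and Vit\'orio \cite{DSV}
compared two conformal free boundary minimal annuli, and characterized the
critical catenoid when the conformal factor is constant along one boundary
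component.

With more boundary components there are many surfaces and no explicit
formulas. Chodosh and Gianocca \cite{CG} proved that every embedded example of
genus zero in $\BB^3$ has $\sigma_1=1$; for annuli this was shown
independently by Parise and Zhu \cite{PariseZhu}. Chen and Osting
\cite{ChenOsting} have computed several hundred such surfaces, and Platt,
Schulz and Wood \cite{PSW} constructed one with trivial symmetry group. We
answer the question for all of these surfaces once the lengths of the boundary
components are prescribed.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a compact connected orientable surface of genus zero with
boundary components $\Gamma_1,\dots,\Gamma_b$, where $b\ge2$. Let
$X\colon\Sigma\to\BB^n$ be a free boundary minimal immersion with induced
metric $g$. Every smooth metric $\tilde g$ conformal to $g$ satisfies
\begin{equation}\label{eq:main}
\sigma_1(\tilde g)\le\max_{1\le j\le b}
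\frac{L_g(\Gamma_j)}{L_{\tilde g}(\Gamma_j)} .
\end{equation}
Equality holds if and only if $\sigma_1(g)=1$ and $\tilde g$ is a constant
multiple of $g$ along $\partial\Sigma$.
\end{theorem}

Here $L$ denotes length. By \cite{CG}, the condition $\sigma_1(g)=1$ is
automatic for embedded surfaces in $\BB^3$, so \eqref{eq:main} is sharp for
each of them. We do not decide whether the maximum in \eqref{eq:main} can be
replaced by the ratio of the total lengths.

No M\"obius transformation of the ball enters the argument. We add to each
coordinate function a holomorphic function that solves a Riemann--Hilbert
problem. The free constant in that problem does the balancing, and the
resulting quadratic form splits into one term for each boundary curve. Each
term is then estimated by comparing the curve with its infinitesimal
rotations. Pairing a harmonic function with its conjugate and expanding in
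boundary arclength is an idea of Hersch, Payne and Schiffer \cite{HPS}, used
in higher topology by Girouard and Polterovich \cite{GP}.

Section~\ref{sec:consequences} contains the geometric applications. An
embedded surface of genus zero in $\BB^3$ is determined by its conformal type
and the ratios of its boundary lengths (Corollary~\ref{cor:rigidity}). Its
symmetries can be read off from the same data (Corollary~\ref{cor:symmetry}).
The conformal type alone can force a mirror plane
(Corollary~\ref{cor:mirror}).

For metrics with a mirror symmetry we can also let the conformal class and the
lengths vary. Karpukhin, Kusner, McGrath and Stern \cite{KKMS} obtained
embedded free boundary minimal surfaces of every orientable topological type
by maximizing $\sigma_1L$ under prescribed reflection symmetries. Their method
proves existence but does not identify the maximizers. For each $b\ge3$ they
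also constructed a \emph{prismatic $b$-noid} $Z_b\subset\BB^3$, of genus zero,
whose $b$ boundary curves are equally spaced along the equator; see
\cite{FPZ} for a gluing construction when $b$ is large. Tran \cite{Tran} and
Karpukhin and Schulz \cite{KarpukhinSchulz} showed that $Z_b$ has Morse index
$2b$. Our second theorem shows that a single reflection already singles out
this surface.

\begin{theorem}\label{thm:noid}
Let $(M,g)$ be a compact connected orientable Riemannian surface of genus zero
with $b\ge3$ boundary components. Suppose that it has an orientation-reversing
isometric involution that maps each boundary component to itself. Then
\[
\sigma_1(g)\,L_g(\partial M)\le L(\partial Z_b)=2\operatorname{Area}(Z_b).
\]
Equality holds if and only if there is a conformal diffeomorphism $M\to Z_b$
that is a homothety along the boundary.
\end{theorem}

For example, the theorem applies to every smooth planar domain that is
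symmetric about a line meeting all of its boundary components. The proof, in
Section~\ref{sec:reflection}, passes to a maximal graph in Lorentz space by
Calabi's duality \cite{Calabi}. It then deforms that graph by a variant of
Dubinin's dissymmetrization \cite{Dubinin}.

\section{Geometry of the surfaces}\label{sec:geometry}

Surfaces are compact, connected, oriented and smooth up to the boundary.
Conformal maps are allowed to reverse orientation. We write $\eta$ for the
outward unit conormal and $s$ for positively oriented boundary arclength. A
prime denotes the derivative of a function of one variable. A free boundary
minimal immersion $X\colon\Sigma\to\BB^n$ satisfies
\begin{equation}\label{eq:FB}
\Delta X=0\ \text{ in }\Sigma,\qquad
\partial_\eta X=X,\quad |X|=|X'|=1\ \text{ on }\partial\Sigma .
\end{equation}
It is real analytic up to the boundary, and
$L(\partial\Sigma)=2\operatorname{Area}(\Sigma)$.

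The proof of Theorem~\ref{thm:main} needs only \eqref{eq:FB}. For the other
results we use three facts about an embedded free boundary minimal surface
$\Sigma\subset\BB^3$ of genus zero with $b\ge2$.
\begin{enumerate}
\item[(F1)] $\sigma_1(\Sigma)=1$ \cite[Theorem~1.1]{CG}.
\item[(F2)] The first eigenspace has dimension at most three
\cite[Theorem~2.3]{FS16}, so it is spanned by the coordinate functions.
\item[(F3)] $\Sigma$ is star-shaped: it avoids the origin, and radial
projection maps it injectively into $\Sph^2$ \cite[Proposition~8.1]{FS16}.
\end{enumerate}

For each $b\ge3$ we fix an embedded free boundary minimal surface $Z_b$ of
genus zero with $b$ boundary components and the following symmetries
\cite[Theorem~9.15(7)]{KKMS}. The reflection in $\{x_3=0\}$ preserves $Z_b$
and each of its boundary components. The dihedral group of order $2b$,
generated by reflections in planes through the $x_3$-axis, also preserves
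$Z_b$, and its rotations permute the boundary components cyclically.

\section{The quadratic form and holomorphic test functions}\label{sec:form}

Let $(\Sigma,g)$ have genus zero and $b\ge2$. For a smooth positive function
$\rho$ on $\partial\Sigma$ and a complex-valued function $u$ on $\Sigma$, put
\[
\cR_\rho[u]=\int_\Sigma|\nabla u|^2\dd A-\int_{\partial\Sigma}\rho|u|^2\dd s,
\qquad m_j=\int_{\Gamma_j}\rho\dd s .
\]
Call $\rho$ \emph{admissible} if $\cR_\rho[u]\ge0$ whenever
$\int_{\partial\Sigma}\rho u\dd s=0$. This says that conformal metrics with
boundary length element $\rho\dd s$ have $\sigma_1\ge1$. An equivalent
condition is
\[
\min_{c\in\CC}\int_{\partial\Sigma}\rho|u-c|^2\dd s\le\int_\Sigma|\nabla u|^2\dd A
\qquad\text{for all }u .
\]
Hence a positive function below an admissible one is admissible.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Hermitian product
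and norm of $L^2(\mathrm ds)$, and $A[f]=\langle Af,f\rangle$ for the
quadratic form of a symmetric operator $A$. Define
\[
A_\rho=i\frac{\mathrm d}{\mathrm ds}+\rho .
\]
A holomorphic function $F$ on $\Sigma$ satisfies $\partial_\eta F=-iF'$, so
Green's formula gives
\begin{equation}\label{eq:hol}
\cR_\rho[F]=-A_\rho[F].
\end{equation}

By Koebe's theorem we may identify $\Sigma$ conformally with the complement in
the Riemann sphere of open round disks $\Delta_1,\dots,\Delta_b$ with disjoint
closures. Let $\xi_j$ be a M\"obius map of $\Delta_j$ onto the unit disk.
Along $\Gamma_j$ we have $\xi_j=e^{-i\phi}$ with $\phi'>0$. Choose a smooth
real function $\chi$ on $\partial\Sigma$ with
$\chi'=\rho-\frac{m_j}{2\pi}\phi'$ on $\Gamma_j$. Then
\[
A_\rho\bigl(e^{i\chi}\xi_j^k\bigr)
=\Bigl(k+\frac{m_j}{2\pi}\Bigr)\phi'\,e^{i\chi}\xi_j^k
\qquad(k\in\mathbb Z).
\]
Thus $A_\rho$ is invertible on smooth functions if no $m_j$ lies in
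$2\pi\mathbb Z$. Moreover, if $f=e^{i\chi}\sum_kf_{j,k}\xi_j^k$ on $\Gamma_j$,
then
\begin{equation}\label{eq:diag}
A_\rho[f]=\sum_{j,k}(2\pi k+m_j)|f_{j,k}|^2 .
\end{equation}
Let $\cP$ be the space of smooth $f$ with $f_{j,k}=0$ for all $k<0$; that is,
$e^{-i\chi}f$ extends holomorphically to the disks. By \eqref{eq:diag},
$A_\rho$ is positive definite on $\cP$.

\begin{lemma}\label{lem:RH}
Let $\rho$ be admissible. For every smooth $Z\colon\partial\Sigma\to\CC$ and
every $c\in\CC$ there is a holomorphic function $F$ on $\Sigma$, smooth up to
the boundary, such that
\[
Z-F\in\cP,\qquad\int_{\partial\Sigma}\rho F\dd s=c .
\]
\end{lemma}

\begin{proof}
Every smooth function on $\partial\Sigma$ is the sum of a function holomorphic
on $\Sigma$ and a function holomorphic on $\bigcup_j\Delta_j$, both smooth up
to the boundary. To see this, take on each $\Gamma_j$ the part of the Fourier
series that contains the negative powers of $\xi_j$. It extends
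holomorphically to the complement of $\Delta_j$. The sum of these extensions
is the first summand, and the remainder extends to each disk.

Decompose in this way
\[
i\chi=\alpha+\beta,\qquad e^{-\alpha}Z=F_0+G_0,
\]
with $\alpha,F_0$ holomorphic on $\Sigma$ and $\beta,G_0$ holomorphic on the
disks. For $t\in\CC$, the function $F=e^\alpha(F_0+t)$ satisfies
\[
Z-F=e^{i\chi}e^{-\beta}(G_0-t)\in\cP .
\]
Since $e^\alpha=e^{i\chi}e^{-\beta}$ is a nonzero element of $\cP$,
\eqref{eq:hol} gives $\cR_\rho[e^\alpha]<0$. Admissibility therefore implies
$\int_{\partial\Sigma}\rho e^\alpha\dd s\ne0$, and a suitable $t$ gives the
prescribed integral.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\rho$ be admissible. Then $m_j<2\pi$ for every $j$. If $u$ is smooth and
harmonic on $\Sigma$, and $f=\partial_\eta u-\rho u$, then
\begin{equation}\label{eq:local}
\cR_\rho[u]+A_\rho^{-1}[f]\ge0 .
\end{equation}
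\end{proposition}

\begin{proof}
Suppose, for instance, that $m_1\ge2\pi$. Let $Z=e^{i\chi}\xi_1^{-1}$ on
$\Gamma_1$ and $Z=0$ elsewhere, and take $F$ from Lemma~\ref{lem:RH} with
$c=0$. By \eqref{eq:hol} and \eqref{eq:diag},
\[
0\le\cR_\rho[F]=-(m_1-2\pi)-A_\rho[Z-F].
\]
Hence $F=Z$ on $\partial\Sigma$. Then $F$ vanishes on $\Gamma_2$, so it
vanishes identically. This contradicts $Z\ne0$.

In particular $A_\rho$ is invertible. Now put $Z=A_\rho^{-1}f$, and choose $F$
as in Lemma~\ref{lem:RH} with $\int_{\partial\Sigma}\rho(u+F)\dd s=0$. Green's
formula and \eqref{eq:hol} give
\begin{align*}
0\le\cR_\rho[u+F]
&=\cR_\rho[u]+2\re\langle A_\rho Z,F\rangle-A_\rho[F]\\
&=\cR_\rho[u]+A_\rho[Z]-A_\rho[Z-F].
\end{align*}
Since $A_\rho[Z]=A_\rho^{-1}[f]$ and $A_\rho[Z-F]\ge0$, this proves
\eqref{eq:local}.
\end{proof}

The point of \eqref{eq:local} is that $u$ is not required to have mean zero.

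\section{An inequality for short spherical curves}\label{sec:curves}

In this section $x\colon\RR/L\mathbb Z\to\Sph^{n-1}$ is a smooth closed curve
of unit speed with $L<2\pi$. Put $\mu=2\pi/L>1$ and $T=x'$. On $\CC^n$, a dot
denotes the bilinear product, and $(U,V)=U\cdot\overline V$. Let $N$ be the
pointwise orthogonal projection onto the complement of $x$ and $T$. Define
\[
A=i\frac{\mathrm d}{\mathrm ds}+1,\qquad\omega=Ax=x+iT,\qquad
BU=AU-(U,\omega)\,\omega .
\]
Both $A$ and $B$ are symmetric operators on $\CC^n$-valued functions. A
function of mean zero is a sum $E_++E_-$, where $E_\pm$ contains the Fourier
modes on which $\pm i\,\mathrm d/\mathrm ds\ge\mu$. We call these functions of
\emph{positive} and \emph{negative type}.

Wirtinger's inequality and $|x|=|x'|=1$ show that $\int x\dd s\ne0$. Let $e$
be the unit vector in the direction of this integral. Consider the fields
\begin{equation}\label{eq:W}
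W=cx+Cx,\qquad Cy=(y\cdot e)v-(y\cdot v)e,
\qquad c\in\CC,\ v\in\CC^n,\ v\cdot e=0 .
\end{equation}
Here $C$ is skew-symmetric. Since $\int W\dd s=|\int x\dd s|\,(ce+v)$, the
mean of $W$ can be prescribed arbitrarily.

\begin{lemma}\label{lem:positive}
If $W$ is as in \eqref{eq:W} and $E$ is of positive type, then $B[W+E]\ge0$.
Equality implies $E=0$ and $v=0$.
\end{lemma}

\begin{proof}
We have $Bx=0$. With $\beta=Cx\cdot T=-CT\cdot x$, we also have
$(Cx,\omega)=-i\beta$. Hence
\[
BW=p+iq,\qquad p=Cx-\beta T=NCx,\qquad q=CT+\beta x=NCT .
\]
In particular $BW$ lies in the range of $N$, and
$B[W]=\re\langle p+iq,p\rangle$.

Since $|\omega|^2=2$ and $N\omega=0$, we have
$|(E,\omega)|^2\le2|E|^2-2|NE|^2$. Therefore
\[
B[E]\ge(\mu-1)\|E\|^2+2\|NE\|^2 .
\]
Completing the square in $NE$, we obtain
\begin{align*}
B[W+E]
&\ge\re\langle p+iq,p\rangle+2\re\langle p+iq,NE\rangle+2\|NE\|^2
+(\mu-1)\|E\|^2\\
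&\ge\re\langle p+iq,p\rangle-\tfrac12\|p+iq\|^2+(\mu-1)\|E\|^2\\
&=\tfrac12\bigl(\|p\|^2-\|q\|^2\bigr)+(\mu-1)\|E\|^2 .
\end{align*}

It remains to show that $\|p\|^2-\|q\|^2=\|Cx\|^2-\|CT\|^2$ is positive when
$v\ne0$. This quantity is the sum of its values at the real and imaginary
parts of $v$, so we may assume that $v$ is a real unit vector. Complete $e,v$
to an orthonormal basis by vectors $e_3,\dots,e_n$, and put $x_k=x\cdot e_k$.
The functions $x_k$ have mean zero, and $|x|=|T|=1$. Thus
\[
\|Cx\|^2-\|CT\|^2=\sum_{k\ge3}\int\bigl(x_k'^2-x_k^2\bigr)\dd s
\ge(\mu^2-1)\sum_{k\ge3}\int x_k^2\dd s .
\]
The last sum is positive, because a closed unit-speed curve in a great circle
has length at least $2\pi$.
\end{proof}

\begin{lemma}\label{lem:operator}
Every smooth function $\zeta\colon\RR/L\mathbb Z\to\CC$ satisfies
$A^{-1}[\zeta\omega]\le\|\zeta\|^2$. Equality implies that $\zeta$ is constant.
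\end{lemma}

\begin{proof}
Let $Z=A^{-1}(\zeta\omega)$. Choose $W$ in \eqref{eq:W} with the same mean as
$Z$, write $Z=W+E_++E_-$, and put $U=W+E_+$. Then
\begin{align*}
A[E_-]=A[Z-U]&=A[Z]-2\re\langle U,\zeta\omega\rangle+A[U],\\
\|(U,\omega)-\zeta\|^2
&=\|(U,\omega)\|^2-2\re\langle U,\zeta\omega\rangle+\|\zeta\|^2 .
\end{align*}
Subtracting and using $B[U]=A[U]-\|(U,\omega)\|^2$, we find
\[
\|\zeta\|^2-A[Z]=B[U]-A[E_-]+\|(U,\omega)-\zeta\|^2 .
\]
Lemma~\ref{lem:positive} gives $B[U]\ge0$, and $A[E_-]\le0$ because $\mu>1$.
Since $A[Z]=A^{-1}[\zeta\omega]$, the inequality follows. In the case of
equality, $U=cx$ and $\zeta=(U,\omega)=c$.
\end{proof}

\begin{proposition}\label{prop:curve}
Let $\rho$ be a smooth real function on $\RR/L\mathbb Z$ with
$\int\rho\dd s=L$. Then
\[
A_\rho^{-1}[(1-\rho)x]\le0,
\]
with equality only if $\rho\equiv1$.
\end{proposition}

\begin{proof}
The function $\zeta(s)=\exp\bigl(i\int_0^s(1-\rho)\bigr)$ is periodic and has
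modulus one, and $A(\zeta U)=\zeta A_\rho U$. Hence
$A_\rho^{-1}[\omega]=A^{-1}[\zeta\omega]$. Since $(1-\rho)x=\omega-A_\rho x$,
\[
A_\rho^{-1}[(1-\rho)x]
=A_\rho^{-1}[\omega]-2\re\langle\omega,x\rangle+A_\rho[x]
=A^{-1}[\zeta\omega]-2L+L .
\]
As $\|\zeta\|^2=L$, Lemma~\ref{lem:operator} gives the inequality. Equality
forces $\zeta$ to be constant, that is, $\rho\equiv1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $L_j=L_g(\Gamma_j)$, $\tilde L_j=L_{\tilde g}(\Gamma_j)$ and
$\sigma=\sigma_1(\tilde g)$. Suppose that
\begin{equation}\label{eq:hyp}
\sigma\tilde L_j\ge L_j\qquad\text{for every }j .
\end{equation}
We shall prove that $\sigma\dd\tilde s=\mathrm ds$.

The function $\hat\rho=\sigma\dd\tilde s/\mathrm ds$ is admissible. Put
$c_j=\sigma\tilde L_j/L_j\ge1$ and $\rho=\hat\rho/c_j$ on $\Gamma_j$. Then
$\rho$ is admissible and $m_j=L_j$. By Proposition~\ref{prop:local},
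$L_j<2\pi$ for every $j$.

Apply \eqref{eq:local} to the coordinates $X_1,\dots,X_n$ and add. By
\eqref{eq:FB},
\[
\partial_\eta X-\rho X=(1-\rho)X,\qquad
\sum_k\cR_\rho[X_k]=\int_{\partial\Sigma}(1-\rho)\dd s=0 .
\]
We obtain
\[
\sum_{j=1}^bA_\rho^{-1}\bigl[(1-\rho)X|_{\Gamma_j}\bigr]\ge0 .
\]
Proposition~\ref{prop:curve} applies to each curve $X|_{\Gamma_j}$. It shows
that every term vanishes and that $\rho\equiv1$.

Thus $\hat\rho=c_j$ on $\Gamma_j$. For each $k$, choose $t\in\RR$ so that
$u=X_k-t$ has mean zero with respect to $\hat\rho\dd s$. Then
\[
0\le\cR_{\hat\rho}[u]
=-t^2L_g(\partial\Sigma)-\sum_j(c_j-1)\int_{\Gamma_j}u^2\dd s .
\]
If some $c_j$ exceeded one, every $X_k$ would be constant on $\Gamma_j$,
contrary to $|X'|=1$. Hence $\hat\rho\equiv1$, as claimed.

It follows that \eqref{eq:hyp} can hold only with equality for every $j$,
which proves \eqref{eq:main}. In that case $\tilde g=\sigma^{-2}g$ along
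$\partial\Sigma$, and so $\sigma_1(g)=1$. The converse holds because, within a
conformal class, $\sigma_1$ depends only on the boundary metric and scales
like an inverse length.
\end{proof}

\section{Consequences}\label{sec:consequences}

In this section $\Sigma\subset\BB^3$ is an embedded free boundary minimal
surface of genus zero with $b\ge2$, and $X$ is the inclusion.

\begin{corollary}[Conformal rigidity]\label{cor:rigidity}
Let $Y\colon\Sigma\to\BB^n$ be a conformal free boundary minimal immersion
that does not increase the length of any boundary component. Then $Y=SX$ for a
linear isometry $S\colon\RR^3\to\RR^n$.

In particular, suppose that a conformal diffeomorphism between two embedded
free boundary minimal surfaces of genus zero in $\BB^3$, other than disks,
multiplies the lengths of all boundary components by the same factor. Then it
is the restriction of an element of $O(3)$.
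\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $Y$, with $\tilde g$ the metric of $\Sigma$.
The left-hand side of \eqref{eq:main} equals one by (F1), and the right-hand
side is at most one. So equality holds, and $X$ and $Y$ induce the same
boundary metric. The coordinates of $Y$ are therefore first eigenfunctions of
$\Sigma$, and (F2) gives $Y=SX$ with $S$ linear.

The form $S^{\mathsf T}S$ restricts to a multiple of the Euclidean product on
every tangent plane of $\Sigma$. These planes fill an open set, because
$\Sigma$ is not flat. A symmetric form on $\RR^3$ that is not a multiple of
the identity has at most two such planes. Hence $S^{\mathsf T}S$ is a multiple
of the identity, and $|Y|=|X|=1$ on $\partial\Sigma$ shows that the multiple
is one.

For the last assertion, replace the diffeomorphism by its inverse if the
factor exceeds one.
\end{proof}

\begin{corollary}\label{cor:symmetry}
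A conformal automorphism $\tau$ of $\Sigma$ is the restriction of an isometry
of $\BB^3$ if and only if $L(\tau\Gamma_j)=L(\Gamma_j)$ for every $j$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. For sufficiency, apply
Corollary~\ref{cor:rigidity} to $Y=X\circ\tau$.
\end{proof}

\begin{corollary}\label{cor:mirror}
Suppose that $\Sigma$ is conformal to a circle domain whose boundary circles
are all orthogonal to one circle. Then $\Sigma$ is invariant under the
reflection in a plane, and this reflection preserves each boundary component.
\end{corollary}

\begin{proof}
Inversion in the common orthogonal circle is a conformal involution of
$\Sigma$ that preserves each $\Gamma_j$. By Corollary~\ref{cor:symmetry} it is
induced by a nontrivial element of $O(3)$. This element fixes $2b\ge4$ points
of $\partial\Sigma\subset\Sph^2$, so its fixed space is a plane.
\end{proof}

\begin{remark}
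For $b=2$, Corollary~\ref{cor:symmetry} applies to all rotations of the
annulus, so $\Sigma$ is rotationally symmetric. This gives another derivation
of the uniqueness of the critical catenoid from (F1), a step due to Fraser and
Schoen \cite[Theorem~1.2]{FS16}. For $b=1$ the equality statement of
Theorem~\ref{thm:main} fails because of the M\"obius transformations of the
disk. In that case the boundary has length exactly $2\pi$, which is the
threshold in Section~\ref{sec:curves}.
\end{remark}

\section{Metrics with a reflection symmetry}\label{sec:reflection}

Let $(M,g)$ be as in Theorem~\ref{thm:noid}. The fixed set of the involution
consists of $b$ arcs, which we call \emph{seams}. They cut $M$ into two closed
disks; let $M^+$ be one of them. Its boundary alternates between the seams and
the $b$ arcs of $\gamma=M^+\cap\partial M$. Write $\sigma=\sigma_1(g)$ and
$D(u)=\int_{M^+}|\nabla u|^2\dd A$.

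\subsection{Two inequalities on the half surface}

\begin{lemma}\label{lem:half}
If $\varphi\in H^1(M^+)$ vanishes on the seams, then
$D(\varphi)\ge\sigma\int_\gamma\varphi^2\dd s$. If $w\colon M^+\to\CC$ is the
harmonic extension of Lipschitz boundary values that are constant on each
seam, then $\sigma D(w)\le\int_\gamma|w'|^2\dd s$.
\end{lemma}

\begin{proof}
The odd extension of $\varphi$ to $M$ has boundary mean zero, which gives the
first inequality. For the second we may assume that $w$ is real. Let
$w^*\in H^1(M^+)$ be its harmonic conjugate, normalized by
$\int_\gamma w^*\dd s=0$. Extending $w^*$ evenly, we find
$\sigma\int_\gamma(w^*)^2\dd s\le D(w^*)=D(w)$. Stokes' theorem now gives
\[
D(w)^2=\Bigl(\int_\gamma w^*w'\dd s\Bigr)^2
\le\frac{D(w)}\sigma\int_\gamma w'^2\dd s.\qedhere
\]
\end{proof}

\subsection{The dual graph of the $b$-noid}

Write $L(\partial Z_b)=4ba$ and $Z^+=Z_b\cap\{x_3\ge0\}$. Each of the $b$ arcs
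of $Z^+\cap\partial Z_b$ has length $2a$. For $0\le t\le a$, let $f(t)$ be the
height $x_3$ at distance $t$ along such an arc from an endpoint. Thus
$f(0)=0$. Put
\[
\Lambda=2ba,\qquad H=2b\int_0^af^2\dd t\in(0,\Lambda).
\]

\begin{lemma}\label{lem:dual}
There are a bounded convex domain $\Pi\subset\CC$ and a $1$-Lipschitz function
$\psi\colon\CC\to\RR$, both invariant under $y\mapsto\bar y$ and
$y\mapsto e^{2\pi i/b}y$, with the following properties.
\begin{enumerate}
\item[(i)] The part of $\partial\Pi$ in the sector $0\le\arg y\le\pi/b$ is an
analytic curve $R(t)e^{i\Theta(t)}$, $0\le t\le a$, where $R$ is not constant,
$\Theta(0)=0$, $\Theta'>0$, and
\[
R'^2+R^2\Theta'^2=1-f^2,\qquad\psi(Re^{i\Theta})=f .
\]
\item[(ii)] $2\int_\Pi\sqrt{1-|\nabla\psi|^2}=\Lambda-2H$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The boundary curves.} By (F3), there is a unit normal $\nu$ for which
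$h=X\cdot\nu\ge0$. The function $h$ is a nontrivial Jacobi field, hence
superharmonic, and it vanishes on $\partial Z_b$. Hopf's lemma gives
$\partial_\eta h<0$. By minimality $\partial_\eta h=X''\cdot\nu$, which is the
geodesic curvature of $\partial Z_b$ in $\Sph^2$. So each boundary curve bounds
a strictly convex disk contained in an open hemisphere.

These disks are congruent and have disjoint boundaries, so they are disjoint.
The radial image of $Z_b$ is their complement. Each disk is symmetric about
the equator. It therefore avoids the poles and meets each meridian, if at all,
in an interval centered on the equator. Put $z=x_1+ix_2$. It follows that, for
a suitable orientation, $\arg z$ increases monotonically by $2\pi$ along
$\partial Z^+$.

\emph{The conjugate map.} Let $z^*$ be the componentwise harmonic conjugate of
$z$ on the disk $Z^+$, normalized to have mean zero, and put $y=iz^*$. Along
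$\partial Z^+$ we have $y'=i\partial_\eta z$. Thus $y'=iz$ on the boundary
arcs and $y'=0$ on the seams. The closed curve $y(\partial Z^+)$ has a tangent
that turns monotonically through $2\pi$, with $b$ positive jumps, each smaller
than $2\pi/b$. Hence it bounds a convex domain $\Pi$ with $b$ corners.

The Rad\'o--Kneser--Choquet theorem states that a harmonic map of a disk whose
continuous boundary values run once around a convex Jordan curve, weakly
monotonically, is a diffeomorphism of the interior onto the enclosed domain
\cite[Chapter~3]{Duren}. It applies to $y$. Define $\psi=x_3\circ y^{-1}$ on
$\Pi$. The conjugate minimal surface is isometric to $Z^+$. Writing $g_Z$ for
the induced metric, we therefore have
\begin{equation}\label{eq:lorentz}
|dy|^2-dx_3^2=g_Z-(dx_3^*)^2-dx_3^2=\bigl(1-|\nabla x_3|^2\bigr)g_Z
=\nu_3^2\,g_Z .
\end{equation}
The Jacobian of $y$ is $\pm\nu_3$, so $\nu_3\ne0$ in the interior and
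$|\nabla\psi|<1$. Since $\Pi$ is convex, $\psi$ is $1$-Lipschitz. Extend it to
$\CC$ by composing with the nearest-point projection onto $\overline\Pi$.

The normalization of $z^*$ makes $y$ equivariant under the dihedral group. The
$b$ corners form one orbit, so they lie on mirror lines. After rotating the
$y$-plane, one of them lies on the positive real axis. The invariance and (i)
follow, since $|y'|^2=1-x_3^2$ on the arcs. The function $R$ is not constant
because $\partial\Pi$ has corners.

Finally, the area forms in \eqref{eq:lorentz} give
\[
\int_\Pi\sqrt{1-|\nabla\psi|^2}
=\operatorname{Area}(Z^+)-\int_{Z^+}|\nabla x_3|^2\dd A=\frac\Lambda2-H .
\qedhere
\]
\end{proof}

\subsection{Moving the corners}

\begin{lemma}\label{lem:dissym}
Let $s_1,\dots,s_b$ be distinct points of $\RR/\Lambda\mathbb Z$. There are a
Lipschitz Jordan curve $c\colon\RR/\Lambda\mathbb Z\to\CC$, bounding a domain
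$\tilde\Pi$, and a $1$-Lipschitz function $\tilde\psi$ on $\CC$, such that
$\tilde\psi(c(s_j))=0$ for every $j$ and
\begin{equation}\label{eq:dissym}
\int(\tilde\psi\circ c)^2\dd s=H,\qquad
\int|c'|^2\dd s\le\Lambda-H,\qquad
2\int_{\tilde\Pi}\sqrt{1-|\nabla\tilde\psi|^2}\ge\Lambda-2H .
\end{equation}
The middle inequality is strict unless the points are equally spaced. In that
case $\tilde\Pi=\Pi$, $\tilde\psi=\psi$, and $c$ is the parametrization of
$\partial\Pi$ by the arclength of $Z^+\cap\partial Z_b$.
\end{lemma}

\begin{proof}
We may assume that $s_1=0$. Let $l_1,\dots,l_b$ be the lengths of the gaps
between the points, and let $d(s)$ be the distance from $s$ to the nearest
point. Define
\[
q(s)=\frac1{2b}\sum_{j=1}^b\min\{2d(s),l_j\}.
\]
The sum is the measure of the set where $d\le d(s)$. Hence $q$ maps the circle
onto $[0,a]$ and pushes $\mathrm ds$ forward to $2b\dd t$. The function $q$ is
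piecewise linear, $q(s_j)=0$, and $0<|q'|\le1$. Moreover, $|q'|=1$ almost
everywhere exactly when the $l_j$ are equal.

Put $\theta(s)=\int_0^s\Theta'(q)$. This function is bi-Lipschitz and
increases by $2b\,\Theta(a)=2\pi$ over one period. Define
\[
\Psi\bigl(re^{i\theta(s)}\bigr)=re^{i\Theta(q(s))},\qquad
c(s)=R(q(s))e^{i\theta(s)},\qquad\tilde\psi=\psi\circ\Psi .
\]
The curve $c$ bounds the star-shaped domain $\tilde\Pi=\Psi^{-1}(\Pi)$, and
$\tilde\psi\circ c=f\circ q$. This gives $\tilde\psi(c(s_j))=0$ and the first
relation in \eqref{eq:dissym}. Next,
\[
|c'|^2=1-f(q)^2-R'(q)^2(1-q'^2).
\]
This gives the second relation. It also gives the strictness, because $R'$ has
only finitely many zeros.

In polar orthonormal frames the differential of $\Psi$ is
$\operatorname{diag}(1,q')$. Thus $\tilde\psi$ is $1$-Lipschitz and
$|\nabla\tilde\psi|\le|\nabla\psi|\circ\Psi$ almost everywhere. Since
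$\mathrm d\theta=\Theta'(q)\dd s$, the map $\Psi$ pushes area forward to $2b$
times the area measure of the sector $0\le\arg y\le\pi/b$. The third relation
now follows from Lemma~\ref{lem:dual}(ii) and dihedral invariance.

If the points are equally spaced, then $q=d$ and $\Psi$ is the folding map of
the dihedral group. This gives the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noid}}

\begin{proof}
\emph{The inequality.} Rescale $g$ so that $\gamma$ has length $\Lambda$. We
must show that $\sigma\le1$. Collapse each seam to a point. Arclength along
$\gamma$ then identifies $\partial M^+$ with $\RR/\Lambda\mathbb Z$, and the
seams with points $s_1,\dots,s_b$. Take $c$ and $\tilde\psi$ from
Lemma~\ref{lem:dissym}. Let $w\colon M^+\to\CC$ be the harmonic extension of
$c$, and put $\varphi=\tilde\psi\circ w$. Then $\varphi\in H^1(M^+)$ vanishes
on the seams. By Lemma~\ref{lem:half} and \eqref{eq:dissym},
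\begin{equation}\label{eq:upper}
D(w)-D(\varphi)\le\frac{\Lambda-H}\sigma-\sigma H .
\end{equation}

Since $\tilde\psi$ is $1$-Lipschitz, the symmetric tensor $|dw|^2-d\varphi^2$
is nonnegative. Its trace is at least twice the square root of its
determinant. Almost everywhere on the set where $\det dw\ne0$, this reads
\begin{equation}\label{eq:AMGM}
|\nabla w|^2-|\nabla\varphi|^2
\ge2\sqrt{1-|\nabla\tilde\psi|^2\circ w}\;|\det dw| .
\end{equation}
The boundary values of $w$ wind once around every point of $\tilde\Pi$, so the
image of $w$ contains $\tilde\Pi$. The area formula and \eqref{eq:dissym} give
\begin{equation}\label{eq:lower}
D(w)-D(\varphi)\ge\Lambda-2H .
\end{equation}
The right-hand side of \eqref{eq:upper} decreases strictly with $\sigma$ and
equals $\Lambda-2H$ at $\sigma=1$. Hence $\sigma\le1$.

\emph{The case of equality.} If $\sigma=1$, then equality holds at every step.
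By Lemma~\ref{lem:dissym}, the points $s_j$ are equally spaced,
$\tilde\Pi=\Pi$ and $\tilde\psi=\psi$. By the Rad\'o--Kneser--Choquet theorem,
$w$ is a diffeomorphism of the interior of $M^+$ onto $\Pi$. Equality in
\eqref{eq:AMGM} says that the pullback of $|dy|^2-d\psi^2$ by $w$ is conformal
to $g$. By \eqref{eq:lorentz}, $\Phi=y^{-1}\circ w$ is therefore a conformal
map between the interiors of $M^+$ and $Z^+$.

By Carath\'eodory's theorem, $\Phi$ extends to a homeomorphism of the closed
disks. The identity $y\circ\Phi=c$ on the boundary shows that it maps seams to
seams and preserves arclength along $\gamma$. Schwarz reflection across the
seams gives a conformal diffeomorphism $M\to Z_b$ that is an isometry along
the boundary. The converse follows from $\sigma_1(Z_b)=1$.
\end{proof}

\begin{corollary}
Let $\Sigma\subset\BB^3$ be an embedded free boundary minimal surface of genus
zero with $b\ge3$ whose conformal type is as in Corollary~\ref{cor:mirror}.
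Then $\operatorname{Area}(\Sigma)\le\operatorname{Area}(Z_b)$, with equality
only if $\Sigma$ is congruent to $Z_b$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:mirror}, Theorem~\ref{thm:noid} applies to $\Sigma$, and
(F1) gives $\sigma_1L(\partial\Sigma)=2\operatorname{Area}(\Sigma)$. The case
of equality follows from Corollary~\ref{cor:rigidity}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Calabi}
E.~Calabi, \emph{Examples of Bernstein problems for some nonlinear equations},
Proc. Sympos. Pure Math. \textbf{15} (1970), 223--230.

\bibitem{ChenOsting}
H.~Chen and B.~Osting, \emph{A spectral zoo of genus-zero free boundary
minimal surfaces with many boundary components}, arXiv:2611.31936.

\bibitem{CG}
O.~Chodosh and M.~Gianocca, preprint, 2026. Theorem~1.1 is used in the form
quoted in \cite[Section~1]{PSW}.

\bibitem{DSV}
I.~Domingos, R.~Santos and F.~Vit\'orio, \emph{A $\sigma$-homothetic
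uniqueness of the critical catenoid}, arXiv:2302.08267.

\bibitem{Dubinin}
V.~N. Dubinin, \emph{Condenser capacities and symmetrization in geometric
function theory}, Birkh\"auser, 2014.

\bibitem{Duren}
P.~Duren, \emph{Harmonic mappings in the plane}, Cambridge University Press,
2004.

\bibitem{ElSoufiIlias}
A.~El~Soufi and S.~Ilias, \emph{Immersions minimales, premi\`ere valeur propre
du laplacien et volume conforme}, Math. Ann. \textbf{275} (1986), 257--267.

\bibitem{FPZ}
A.~Folha, F.~Pacard and T.~Zolotareva, \emph{Free boundary minimal surfaces in
the unit $3$-ball}, Manuscripta Math. \textbf{154} (2017), 359--409.

\bibitem{FS11}
A.~Fraser and R.~Schoen, \emph{The first Steklov eigenvalue, conformal
geometry, and minimal surfaces}, Adv. Math. \textbf{226} (2011), 4011--4030.

\bibitem{FS13}
A.~Fraser and R.~Schoen, \emph{Minimal surfaces and eigenvalue problems},
Contemp. Math. \textbf{599} (2013), 105--121.

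\bibitem{FS16}
A.~Fraser and R.~Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in
the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem{GP}
A.~Girouard and I.~Polterovich, \emph{Upper bounds for Steklov eigenvalues on
surfaces}, Electron. Res. Announc. Math. Sci. \textbf{19} (2012), 77--85.

\bibitem{HPS}
J.~Hersch, L.~E. Payne and M.~M. Schiffer, \emph{Some inequalities for
Stekloff eigenvalues}, Arch. Rational Mech. Anal. \textbf{57} (1975), 99--114.

\bibitem{KKMS}
M.~Karpukhin, R.~Kusner, P.~McGrath and D.~Stern, \emph{Embedded minimal
surfaces in $\mathbb S^3$ and $\mathbb B^3$ via equivariant eigenvalue
optimization}, arXiv:2402.13121.

\bibitem{KarpukhinSchulz}
M.~Karpukhin and M.~B. Schulz, \emph{Index and nullity of minimal surfaces via
representation theory}, arXiv:2610.03023.

\bibitem{LiYau}
P.~Li and S.-T. Yau, \emph{A new conformal invariant and its applications to
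the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent.
Math. \textbf{69} (1982), 269--291.

\bibitem{MontielRos}
S.~Montiel and A.~Ros, \emph{Minimal immersions of surfaces by the first
eigenfunctions and conformal area}, Invent. Math. \textbf{83} (1986),
153--166.

\bibitem{Nitsche}
J.~C.~C. Nitsche, \emph{Stationary partitioning of convex bodies}, Arch.
Rational Mech. Anal. \textbf{89} (1985), 1--19.

\bibitem{PariseZhu}
D.~Parise and J.~J. Zhu, \emph{Uniqueness of free boundary minimal annuli},
arXiv:2609.17512.

\bibitem{PSW}
D.~Platt, M.~B. Schulz and A.~Wood, \emph{Free boundary minimal surfaces in
the unit ball with trivial symmetry group}, arXiv:2611.36108.

\bibitem{Tran}
H.~Tran, \emph{The Morse index of prismatic free boundary minimal surfaces in
the unit ball}, arXiv:2610.02078.

\bibitem{Weinstock}
R.~Weinstock, \emph{Inequalities for a classical eigenvalue problem},
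J. Rational Mech. Anal. \textbf{3} (1954), 745--753.

\end{thebibliography}

\end{document}
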